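\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Open Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PN}{\mathcal{P}(\N)}
\newcommand{\Baire}{\N^{\omega}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bDe}{\mathbf{\Delta}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\Ch}{\mathit{Ch}}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\seg}{{\upharpoonright}}
\newcommand{\down}{{\downarrow}}
\newcommand{\cl}[1]{\overline{\{#1\}}}

\begin{document}

\title{Hereditary Approximation Spaces, Quasi-Polish Spaces\\
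and the Hausdorff-Kuratowski Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How much completeness does a second countable $T_0$ space need in order to be quasi-Polish? Becher and Grigorieff showed that a convergent approximation relation is enough, and asked whether a hereditary one is. We prove that it is. We then consider the weaker hypothesis that each closed subspace, taken separately, is an approximation space. It suffices for $T_1$ spaces and it does not for $T_0$ spaces. For $T_D$ spaces the question is independent of ZFC. We also answer their question on the higher levels of the Hausdorff-Kuratowski theorem. In a second countable $T_0$ space this theorem holds at all levels if and only if it holds at the first two, if and only if player Empty has no winning strategy in the convergent Choquet game.
\end{abstract}

\section{Introduction}

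Quasi-Polish spaces (de Brecht 2013) make a single theory out of the descriptive set theory of Polish spaces and that of $\omega$-continuous domains. Becher and Grigorieff (2015) reach these spaces from the side of domains. They equip a topological basis with an \emph{approximation relation} $\ll$, whose main axiom is that every chain $U_0\ll U_1\ll\cdots$ has non empty intersection. Their Theorem 3.12 says that a second countable $T_0$ space is quasi-Polish exactly when it has a \emph{convergent} relation, one for which every chain is a neighborhood basis of a point. For Hausdorff's theorem they use only that the relation is \emph{hereditary}: a closed set meeting all terms of a chain meets its intersection. They leave two topological questions open. Is a second countable $T_0$, or even $T_1$, hereditary approximation space quasi-Polish (their Problem 3.9)? Which conditions give the higher levels of the Hausdorff-Kuratowski theorem (their Problem 3.18)?

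The best result we know towards the first question is due to de Brecht, Goubault-Larrecq, Jia and Lyu (2019, Theorem 9.5). It says that a second countable $T_0$ space is quasi-Polish as soon as player Nonempty can force her moves in the Choquet game to be a neighborhood basis of a non empty \emph{compact} set. Heredity is the same condition with compactness deleted. As for the second question, all levels are known for quasi-Polish spaces (de Brecht 2013), and the first level is known when closed subspaces have the Baire property (Becher and Grigorieff 2015, Theorem 3.16).

In this paper we answer both questions, and we determine what happens to the first answer when heredity is weakened further.

We proceed as follows. \S\ref{s:prelim} fixes the notation and states the results that we quote.

\S\ref{s:hereditary} is about the first question. Theorem~\ref{t:games} shows that the hereditary and convergent Choquet games are equivalent in every space with a point-countable basis, with no separation axiom. Theorem~\ref{t:main} deduces that, among second countable $T_0$ spaces, hereditary approximation spaces and quasi-Polish spaces are the same.

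\S\ref{s:HK} is about the second question. Theorem~\ref{t:HK} gives necessary and sufficient conditions for the Hausdorff-Kuratowski theorem to hold at all levels. They involve no definability assumption on the space. The proof rests on de Brecht's (2018) version of Hurewicz's theorem and on the separation theorem of Kechris, Louveau and Woodin.

In \S\ref{s:closed} we drop the requirement that one relation should serve for all closed sets, and only assume that every closed subspace is an approximation space. Theorem~\ref{t:three} shows that whether such a space must be quasi-Polish depends on the separation axiom. The answer is yes for $T_1$, no for $T_0$, and independent of ZFC for the intermediate axiom $T_D$.

\section{Preliminary Definitions and Results}\label{s:prelim}

We work in ZFC. For classical descriptive set theory we refer to Kechris (1995).

\subsection{Spaces and Hierarchies}

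In a space $X$ we write $x\le y$ for $x\in\cl{y}$, and $x<y$ if in addition $y\not\le x$. Open sets are upsets for $\le$. The space is $T_D$ if each point $x$ has a neighborhood containing no other point of $\cl{x}$. This property passes to subspaces, and $T_1\Rightarrow T_D\Rightarrow T_0$. The space is \emph{completely Baire} if all its closed subspaces are Baire spaces.

We use Selivanov's Borel classes. The $\bS^0_1$ sets are the open sets. For $\alpha\ge2$, the $\bS^0_\alpha$ sets are the countable unions of differences of sets in $\bigcup_{\beta<\alpha}\bS^0_\beta$. Thus the $\bP^0_2$ sets are those of the form
\begin{equation}\label{e:pi2}
\{x\mid\forall n\ (x\in P_n\Rightarrow x\in Q_n)\},\qquad P_n,Q_n\text{ open.}
\end{equation}
The classes of a subspace consist of the traces of sets in the corresponding $\bS$ or $\bP$ classes of the whole space.

For a class $\mathcal A$, the class $\bD_\alpha(\mathcal A)$ consists of the unions of the layers $A_\xi\setminus\bigcup_{\eta<\xi}A_\eta$ over the ordinals $\xi<\alpha$ of parity opposite to that of $\alpha$, where all $A_\xi$ are in $\mathcal A$. For $1\le\beta<\omega_1$ we say that $X$ satisfies $\HK_\beta$ if
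\[
\bDe^0_{\beta+1}(X)=\bigcup_{\alpha<\omega_1}\bD_\alpha(\bS^0_\beta(X)).
\]
The inclusion $\supseteq$ always holds.

\subsection{Two Topologies on $\PN$}

The Scott topology on $\PN$ has as a basis the sets $O_a=\{p\mid a\subseteq p\}$, for $a$ finite. Its order $\le$ is inclusion. Every second countable $T_0$ space embeds in $\PN$. For $Z\subseteq\PN$, we let $\down Z$ be the family of all subsets of members of $Z$.

The prefix ``c-'' refers to the Cantor topology on $\PN=2^\omega$, with basic sets $[s]$ for $s\in2^{<\omega}$. Scott open sets are c-open, Scott $\bP^0_2$ sets are c-$G_\delta$, and c-closed sets (in particular singletons) are Scott $\bP^0_2$. So the two topologies have the same Borel sets. The words analytic and coanalytic refer to the Cantor topology.

\subsection{Choquet Games and Approximation Relations}

At round $i$ of the Choquet game $\Ch(X)$, Empty plays a point $x_i$ and an open set $U_i\ni x_i$, with $U_i\subseteq V_{i-1}$ if $i>0$. Nonempty answers with an open set $V_i$ such that $x_i\in V_i\subseteq U_i$. She wins if $\bigcap_iV_i\ne\emptyset$. The space is \emph{Choquet} if she has a winning strategy. Choquet spaces are Baire spaces.

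\begin{definition}
A decreasing sequence $(V_i)_{i\in\N}$ of non empty open sets is
\begin{enumerate}
\item \emph{convergent} if it is a neighborhood basis of a point of $\bigcap_iV_i$;
\item \emph{hereditary} if every closed set that meets all the $V_i$ meets $\bigcap_iV_i$.
\end{enumerate}
The games $\Ch_c(X)$ and $\Ch_h(X)$ have the same moves as $\Ch(X)$. Nonempty wins the first if $(V_i)$ is convergent and the second if $(V_i)$ is hereditary.
\end{definition}

Taking complements, $(V_i)$ is hereditary if and only if every open set containing $\bigcap_iV_i$ contains some $V_i$. Convergent sequences are hereditary, and hereditary sequences have non empty intersection.

\begin{definition}[Becher and Grigorieff 2015]\label{d:approx}
An \emph{approximation relation} is a relation $\ll$ on a basis of $X$ such that, for basic sets:
\begin{enumerate}
\item[(1)] $U\ll V$ implies $V\subseteq U$;
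\item[(2)] $T\supseteq U\ll V$ implies $T\ll V$;
\item[(3)] each $x\in U$ belongs to some $V$ with $U\ll V$;
\item[(4)] each chain $U_0\ll U_1\ll\cdots$ has non empty intersection.
\end{enumerate}
It is \emph{convergent} (respectively \emph{hereditary}) if all its chains are. A space is a (convergent, hereditary) \emph{approximation space} if it has such a relation.
\end{definition}

Becher and Grigorieff phrase heredity by asking that the trace of $\ll$ on each closed set be an approximation relation. This implies the condition above, so our answer to their problem also applies to their wording; see Remark~\ref{r:literal}.

\begin{remark}\label{r:strategy}
Given an approximation relation, let Nonempty answer $(x,U)$ by choosing a basic $B$ with $x\in B\subseteq U$ and playing some $V\ni x$ with $B\ll V$. By (2), her moves form a chain. So she wins $\Ch(X)$, and she wins $\Ch_h(X)$ if $\ll$ is hereditary.
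\end{remark}

\subsection{Quasi-Polish Spaces}

\begin{theorem}[de Brecht 2013; for item 3 see also Chen 2018, \S11]\label{t:dB}
\leavevmode
\begin{enumerate}
\item The quasi-Polish spaces are the spaces homeomorphic to $\bP^0_2$ subsets of $\PN$. A subspace of a quasi-Polish space is quasi-Polish if and only if it is $\bP^0_2$.
\item Quasi-Polish spaces satisfy $\HK_\beta$ for all $1\le\beta<\omega_1$.
\item A second countable $T_0$ space $X$ is quasi-Polish if and only if Nonempty has a winning strategy in $\Ch_c(X)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Becher and Grigorieff 2015, Theorem 3.6 and Lemma 3.3]\label{t:BG}
Every basis of a quasi-Polish space carries a convergent approximation relation.
\end{theorem}

De Brecht singles out four countable spaces which are not quasi-Polish. They are the rationals $S_2$, the cofinite space $S_1$ on $\N$, the space $S_D$ on $\N$ whose open sets are the final segments, and the space $S_0$ on $\N^{<\omega}$ whose closed sets are generated by the cones $\{t\mid t\text{ extends }s\}$. In $S_0$ we have $sn<s$, and every open set containing $s$ contains $sn$ for almost all $n$. In particular $S_0$ is not $T_D$.

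\begin{theorem}[de Brecht 2018, Theorem 4.1, Lemma 5.2 and main theorem]\label{t:Hur}
Let $X\subseteq\PN$.
\begin{enumerate}
\item $X$ is completely Baire if and only if no $\bP^0_2$ subspace of $X$ is homeomorphic to $S_2$, $S_1$ or $S_D$.
\item If $X$ is completely Baire, then every $\bP^0_2$ subset of $\PN$ disjoint from $X$ is contained in a $\bS^0_2$ set disjoint from $X$.
\item If $X$ is coanalytic and not quasi-Polish, then some $\bP^0_2$ subspace of $X$ is homeomorphic to $S_2$, $S_1$, $S_D$ or $S_0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Kechris, Louveau and Woodin; see Kechris 1995, 21.22]\label{t:KLW}
Let $A$ and $B$ be disjoint subsets of a Polish space, with $A$ analytic and $B$ arbitrary. Either $A$ is contained in an $F_\sigma$ set disjoint from $B$, or there is a Cantor set $C\subseteq A\cup B$ such that $C\cap B$ is countable and dense in $C$.
\end{theorem}

\section{Hereditary Approximation Spaces}\label{s:hereditary}

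\subsection{Hereditary versus Convergent Plays}

A basis is \emph{point-countable} if each point lies in only countably many of its members. Fix such a basis of $X$, and let $(B(x,n))_{n\in\N}$ list the basic sets containing $x$.

We define a way of shrinking the moves of Empty. Suppose that he has played the points $x_0,\dots,x_i$ and that his last open set is $U_i$. First put
\[
U_i'=\Bigl(U_i\cap\bigcap\{B(x_j,n)\mid j,n\le i,\ x_i\in B(x_j,n)\}\Bigr)\setminus\bigcup\{\cl{x_j}\mid j<i,\ x_i\not\le x_j\}.
\]
Then distinguish two cases.
\begin{enumerate}
\item[(a)] If $U_i'$ contains a point $z<x_i$, choose one, call it $z_i$, and put $U_i''=U_i'\setminus\cl{z_i}$.
\item[(b)] Otherwise put $z_i=x_i$ and $U_i''=U_i'$.
\end{enumerate}
In both cases $U_i''$ is an open neighborhood of $x_i$, and $z_i\in U_i$, and $z_i\le x_i$. Removing earlier points is a device that Dorais and Mummert (2010) use in $T_1$ spaces. The points $z_i$ handle the new difficulty, which is that Empty may descend forever in the order $\le$.

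\begin{lemma}\label{l:shrink}
Consider a play in which $V_i\subseteq U_i''$ for all $i$. If $(V_i)$ is hereditary then it is convergent.
\end{lemma}

\begin{proof}
Let $K=\bigcap_iV_i$. It is enough to find $y\in K$ such that every neighborhood of $y$ contains $x_i$ for infinitely many $i$. Indeed, a basic neighborhood $B$ of such a point is of the form $B(x_j,n)$, and it contains some $x_i$ with $i\ge j,n$. Then $V_i\subseteq U_i'\subseteq B$.

\emph{Case 1: the set $I=\{i\mid z_i\notin K\}$ is infinite.} Since $z_i\in V_j$ for $i>j$, the closure of $\{z_i\mid i\in I\}$ meets every $V_j$. So it contains a point $y\in K$. As $K$ is an upset, $y\notin\cl{z_i}$ for all $i\in I$. Hence every open neighborhood of $y$ contains $z_i$ for infinitely many $i$. It contains the corresponding $x_i$ because $z_i\le x_i$.

\emph{Case 2: $z_i\in K$ for all $i\ge i_0$.} Let $i\ge i_0$. Since $z_i\in U_i''$, round $i$ falls under (b). Thus $x_i\in K$, and no point of $U_i'$ is strictly below $x_i$. From $x_i\in K\subseteq U_{i+1}'$ and the definition of $U'_{i+1}$ we get $x_{i+1}\le x_i$. From $x_{i+1}\in V_i\subseteq U_i'$ we then get $x_i\le x_{i+1}$. So all the $x_i$ with $i\ge i_0$ have the same neighborhoods, and $y=x_{i_0}$ is as required.
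\end{proof}

\begin{theorem}\label{t:games}
Let $X$ have a point-countable basis. Each player has a winning strategy in $\Ch_h(X)$ if and only if that player has one in $\Ch_c(X)$.
\end{theorem}

\begin{proof}
Convergent sequences are hereditary, which gives one direction for each player.

Let $\sigma$ be winning for Nonempty in $\Ch_h(X)$. She answers the moves $(x_i,U_i)$ as $\sigma$ answers the moves $(x_i,U_i'')$. Then $(V_i)$ is hereditary, hence convergent by Lemma~\ref{l:shrink}.

Let $\tau$ be winning for Empty in $\Ch_c(X)$. Whenever $\tau$ proposes $(x_i,U_i)$, he plays $(x_i,U_i'')$ and passes the answer $V_i$ on to $\tau$. Then $(V_i)$ is not convergent, hence not hereditary by Lemma~\ref{l:shrink}.
\end{proof}

\begin{remark}
The hypothesis on the basis cannot be omitted. On the non empty open subsets of $2^{\omega_1}$, the relation $\overline V\subseteq U$ is a hereditary approximation relation, by compactness. But no point has a countable neighborhood basis.
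\end{remark}

\subsection{Second Countable Hereditary Approximation Spaces Are Quasi-Polish}

\begin{theorem}\label{t:main}
For a second countable $T_0$ space $X$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $X$ is quasi-Polish.
\item[(ii)] $X$ is a convergent approximation space.
\item[(iii)] $X$ is a hereditary approximation space.
\item[(iv)] Nonempty has a winning strategy in $\Ch_h(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{t:BG} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is immediate. Remark~\ref{r:strategy} gives (iii)$\Rightarrow$(iv). For (iv)$\Rightarrow$(i), combine Theorem~\ref{t:games} with Theorem~\ref{t:dB}(3).
\end{proof}

\begin{remark}\label{r:literal}
For closed $C$, let $\ll_C$ consist of the pairs of non empty sets $(C\cap U,C\cap V)$ with $U\ll V$. The proof of Proposition 3.4 of Becher and Grigorieff checks (4) for traces of $\ll$-chains, and this is the meaning of heredity that we have kept. Asking that \emph{all} $\ll_C$-chains satisfy (4) is strictly stronger, and can fail in quasi-Polish spaces.

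For an example, add points $y_i$, $i\in\N$, to the discrete space $\N^{<\omega}$. Give $y_i$ the basic neighborhoods $W_{i,m}=\{y_i\}\cup\{s\mid |s|>i,\ s(i)\ge m\}$. Nonempty wins $\Ch_c$ by playing singletons or sets $W_{i,m}$ with growing $m$. Given any approximation relation, choose $U_i\ll V_i$ and $m_i$ with $W_{i,m_i}\subseteq V_i\subseteq U_i\subseteq W_{i,0}$. The set $C$ of finite prefixes of $(m_i)_{i\in\N}$ is closed, and $C\cap U_i=C\cap V_i=C_i$, where $C_i=\{s\in C\mid |s|>i\}$. If $\ll_C$ satisfies (2), then $(C_i)$ is a $\ll_C$-chain with empty intersection.
\end{remark}

\section{The Hausdorff-Kuratowski Theorem at All Levels}\label{s:HK}

By Theorem~\ref{t:main}, second countable $T_0$ hereditary approximation spaces satisfy every $\HK_\beta$. We now find all the second countable $T_0$ spaces that do. Condition (v) below is modeled on the description of completely Baire metrizable spaces by the Choquet game (Debs 1988).

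\begin{theorem}\label{t:HK}
For a subspace $X$ of $\PN$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $X$ satisfies $\HK_\beta$ for all $1\le\beta<\omega_1$.
\item[(ii)] $X$ satisfies $\HK_1$ and $\HK_2$.
\item[(iii)] $X$ is completely Baire and has no $\bP^0_2$ subspace homeomorphic to $S_0$.
\item[(iv)] Every analytic set disjoint from $X$ is contained in a $\bS^0_2$ subset of $\PN$ disjoint from $X$.
\item[(v)] Empty has no winning strategy in $\Ch_c(X)$, or equivalently in $\Ch_h(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii). We use the following observation.
\begin{quote}
$(*)$ If $A\in\bD_\alpha(\bS^0_\beta(X))$ and $\emptyset\ne Z\subseteq X$, then some non empty set in $\bS^0_\beta(Z)$ is contained in $A$ or disjoint from $A$.
\end{quote}
To see this, let $(A_\xi)$ be the sequence defining $A$. Take $A_\xi\cap Z$ for the least $\xi$ such that this set is non empty, or $Z$ itself if there is no such $\xi$.

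Suppose $X$ is not completely Baire. Then some non empty difference $Z$ of open sets is the union of an increasing sequence $\emptyset=F_0\subseteq F_1\subseteq\cdots$ of sets that are closed and nowhere dense in $Z$. Let $(W_k)$ list a basis of non empty open sets of $Z$. Choose $0=n_0<n_1<\cdots$ so that $D_k=F_{n_{k+1}}\setminus F_{n_k}$ meets $W_0,\dots,W_k$. The set $A=\bigcup_kD_{2k}$ and its complement $(X\setminus Z)\cup\bigcup_kD_{2k+1}$ are both $\bS^0_2$ in $X$, and both have dense trace on $Z$. By $(*)$, $\HK_1$ fails.

Suppose now that $Z\in\bP^0_2(X)$ is a copy of $S_0$. Let $A\subseteq Z$ be the set of sequences of even length. Singletons are $\bP^0_2$, so $A$ and $Z\setminus A$ are $\bS^0_3$ in $X$. Hence $A\in\bDe^0_3(X)$. A difference of open subsets of $S_0$ that contains $s$ contains almost all the $sn$. So every non empty set in $\bS^0_2(Z)$ meets both $A$ and its complement. By $(*)$, $\HK_2$ fails.

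(iii)$\Rightarrow$(iv). Let $A$ be analytic and disjoint from $X$. Suppose there is a Cantor set $C$, for the Cantor topology, such that $C\cap X$ is countable and c-dense in $C$. Then $C\cap X$ is Borel but not c-$G_\delta$, so it is not quasi-Polish. It is also $\bP^0_2$ in $X$. Items 3 and 1 of Theorem~\ref{t:Hur} now contradict (iii). So, by Theorem~\ref{t:KLW}, $A$ is covered by countably many c-closed sets disjoint from $X$. Apply Theorem~\ref{t:Hur}(2) to each of them and take the union.

(iv)$\Rightarrow$(i). Let $A\in\bDe^0_{\beta+1}(X)$. Choose $A_0,A_1\in\bS^0_{\beta+1}(\PN)$ with traces $A$ and $X\setminus A$. The symmetric difference $A_0\triangle A_1$ is a Borel set containing $X$. By (iv) there is a $\bP^0_2$ set $G$ with $X\subseteq G\subseteq A_0\triangle A_1$. Then $A_0\cap G\in\bDe^0_{\beta+1}(G)$. Apply $\HK_\beta$ in the quasi-Polish space $G$ and take traces on $X$.

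(iv)$\Rightarrow$(v). The two forms of (v) are equivalent by Theorem~\ref{t:games}. Suppose $\tau$ is winning for Empty in $\Ch_c(X)$. Consider the increasing sequences $(a_i)$ of finite sets such that the sets $V_i=X\cap O_{a_i}$ are the moves of Nonempty in a legal play against $\tau$. These sequences form a closed set in a product of countable discrete spaces, so the set $A$ of their unions is analytic. It is disjoint from $X$, for if $\bigcup_ia_i\in X$ then $(V_i)$ converges to this point. By (iv) there is a set $G\supseteq X$ of the form \eqref{e:pi2} which is disjoint from $A$.

Let Nonempty play against $\tau$ as follows. At round $i$ she takes a finite $a_i$ with $a_{i-1}\subseteq a_i\subseteq x_i$, so large that $X\cap O_{a_i}\subseteq U_i$ and that $O_{a_i}\subseteq Q_n$ for each $n\le i$ with $x_i\in P_n$. This is possible because $x_i\in G$. The point $p=\bigcup_ia_i$ is in $A$. If $p\in P_n$, then for large $i$ we have $x_i\in O_{a_i}\subseteq P_n$, whence $p\in O_{a_i}\subseteq Q_n$. Thus $p\in G$, a contradiction.

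(v)$\Rightarrow$(iii). If (iii) fails, then by Theorem~\ref{t:Hur}(1) there is a countable subspace $Z$ of $X$ of the form \eqref{e:pi2} which is not quasi-Polish. As $Z$ is countable and second countable, the payoff set of $\Ch_c(Z)$ is Borel. By Borel determinacy (Kechris 1995, 20.5) and Theorem~\ref{t:dB}(3), Empty has a winning strategy $\tau$ in that game.

In $\Ch_c(X)$ he gives $\tau$ the traces $V_i\cap Z$ of the moves of Nonempty. When $\tau$ proposes $(x_i,U_i)$, he plays $x_i$ with an open neighborhood that is legal, has trace inside $U_i$, and is contained in $Q_n$ for each $n\le i$ with $x_i\in P_n$. Suppose $(V_i)$ converges to $y$. If $y\in P_n$, then for large $i$ we have $x_i\in V_i\subseteq P_n$, so $y\in V_i\subseteq Q_n$. Thus $y\in Z$, and $(V_i\cap Z)$ converges in $Z$. This contradicts the choice of $\tau$.
\end{proof}

\begin{corollary}\label{c:TD}
A second countable $T_D$ space satisfies the conditions of Theorem~\ref{t:HK} if and only if it is completely Baire.
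\end{corollary}

\begin{proof}
Such a space has no subspace homeomorphic to $S_0$.
\end{proof}

\section{Spaces Whose Closed Subspaces Are Approximation Spaces}\label{s:closed}

A hereditary relation deals with all closed sets at once. Can Theorem~\ref{t:main} do without this uniformity? Call a space \emph{completely Choquet} if all its closed subspaces are Choquet. This holds if they are all approximation spaces, and it implies that the space is completely Baire.

\begin{theorem}\label{t:three}
Consider the assertion that every second countable space whose closed subspaces are all approximation spaces is quasi-Polish.
\begin{enumerate}
\item It is true for $T_1$ spaces.
\item It is false for $T_0$ spaces.
\item For $T_D$ spaces it is independent of ZFC, provided ZFC is consistent. It fails under the continuum hypothesis and holds in the Hechler model.
\end{enumerate}
The same is true with Choquet spaces in place of approximation spaces.
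\end{theorem}

We prove the positive parts for completely Choquet spaces, and we give counterexamples whose closed subspaces are approximation spaces. This covers both versions.

\subsection{Envelopes and the $T_1$ Case}

An \emph{envelope} of $Z\subseteq\PN$ is a set $G$ with $Z\subseteq G\subseteq\down Z$.

\begin{lemma}\label{l:env}
Let $Z\subseteq\PN$.
\begin{enumerate}
\item If $Z$ is Choquet, then it has a c-$G_\delta$ envelope.
\item If $Z$ has a $\bP^0_2$ envelope, then it is an approximation space.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Fix a winning strategy $\sigma$. We define sets $T_n$ of pairwise incomparable binary strings of length at least $n$, whose cylinders cover $Z$. To each $s\in T_n$ we attach a position of $n$ rounds following $\sigma$, with last move $V_s\supseteq Z\cap[s]$. The set $T_0$ contains only the empty string $s$, and $V_s=Z$.

Let $s\in T_n$. For each $x\in Z\cap[s]$, continue the position of $s$ by the move $(x,V_s\cap O_{x\cap\{0,\dots,n\}})$, and let $V$ be the answer of $\sigma$. Choose a prefix $t$ of $x$, longer than $s$, with $Z\cap[t]\subseteq V$. Put in $T_{n+1}$ the minimal strings among those so obtained, and attach to each one a position that produced it. Note that $V_t\subseteq O_{p\cap\{0,\dots,n\}}$ for all $p\in[t]$.

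The set $G=\bigcap_n\bigcup_{s\in T_n}[s]$ is c-$G_\delta$ and contains $Z$. The positions attached to the prefixes of a point $p\in G$ form a play following $\sigma$. So some $y\in Z$ lies in all the moves of this play, and then $p\subseteq y$.

2. Let $G$ be such an envelope. Intersecting it with the c-closure of $Z$, we may assume that $Z$ is c-dense in $G$. The sets $O_a$ and $O_a\setminus O_b$ are c-open, so they meet $G$ if and only if they meet $Z$. Hence $G\cap O_a\mapsto Z\cap O_a$ is an isomorphism, for inclusion, between bases of non empty sets of $G$ and of $Z$. Use it to transport the relation given by Theorem~\ref{t:BG} for $G$. Conditions (1), (2) and (3) are preserved. So is (4), because a point of $G$ in the intersection of a chain is below a point of $Z$, which lies in that intersection too.
\end{proof}

The next result contains item 1 of Theorem~\ref{t:three}. The description of second countable $T_1$ Choquet spaces as spaces of maximal elements, on which it depends, goes back to Mummert and Stephan (2010).

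\begin{proposition}
A second countable $T_1$ space is quasi-Polish if and only if it is Choquet and completely Baire.
\end{proposition}

\begin{proof}
Closed subspaces of quasi-Polish spaces are quasi-Polish, hence Choquet. Conversely, let $X\subseteq\PN$ be $T_1$, Choquet and completely Baire, and let $G$ be a c-$G_\delta$ envelope. Since $X$ is an antichain for inclusion, it is the set of maximal elements of $G$. So $X$ is coanalytic. By Corollary~\ref{c:TD}, condition (iv) of Theorem~\ref{t:HK} applies to $\PN\setminus X$. Hence $X$ is $\bP^0_2$.
\end{proof}

For $T_0$ spaces there is a substitute which uses closed subspaces of a product.

\begin{proposition}
A second countable $T_0$ space $X$ is quasi-Polish if and only if its product with the Cantor space is completely Choquet.
\end{proposition}

\begin{proof}
A product of two quasi-Polish spaces is quasi-Polish. Conversely, let $X\subseteq\PN$ and suppose that $X\times2^\omega$ is completely Choquet. Then $X$ is completely Baire. The set $\{(x,z)\in X\times2^\omega\mid x\subseteq z\}$ is closed, hence Choquet. Embed it in $\PN^3\cong\PN$ by $(x,z)\mapsto(x,z,\N\setminus z)$, and let $G$ be a c-$G_\delta$ envelope of the image.

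If $(p,p,\N\setminus p)$ is below a point $(x,z,\N\setminus z)$ of the image, then $z=p$ and $p\subseteq x\subseteq z$. So $p\in X$ if and only if $(p,p,\N\setminus p)\in G$. Thus $\PN\setminus X$ is a countable union of c-closed sets. By Theorem~\ref{t:Hur}(2) it is $\bS^0_2$.
\end{proof}

\subsection{Two Counterexamples}

Both examples come from one construction. Let $M$ be a one point space or the Cantor space. Let $(q_n)_{n\in\N}$ be the constant sequence in the first case, and an injective sequence with dense range in the second. Put
\[
Y=\Baire\cup(\N^{<\omega}\times M).
\]
For $s\in\N^{<\omega}$, let $Y_s$ consist of the $z\in\Baire$ extending $s$ and of the pairs $(t,c)$ with $t$ extending $s$. Define $\pi_s:Y_s\to M$ by $\pi_s(s,c)=c$ and $\pi_s(y)=q_n$ for $y\in Y_{sn}$. As a subbasis of \emph{closed} sets of $Y$ take the sets $\pi_s^{-1}(H)$, with $H$ clopen in $M$. They are countably many and they separate points. So their complements define an embedding of $Y$ in $\PN$, which we treat as an inclusion.

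If $t$ does not extend $s$, then $\pi_t^{-1}(H)$ either contains $Y_s$ or is disjoint from it. This has the following consequences.
\begin{enumerate}
\item[(a)] Each $z\in\Baire$ is a closed point, and $\cl{(s,c)}=\pi_s^{-1}(c)$. In particular, $z\le(z\seg n,q_{z(n)})$ for all $n$.
\item[(b)] If for each $n$ we have $y_j\in Y_{z\seg n}$ for almost all $j$, then $(y_j)$ c-converges to $z$.
\item[(c)] If all $y_j$ are in $Y_s$, each $Y_{sn}$ contains $y_j$ for only finitely many $j$, and $\pi_s(y_j)\to c$, then $(y_j)$ c-converges to $(s,c)$.
\end{enumerate}
Every sequence in $Y$ has a subsequence as in (b) or (c). So $Y$ is c-compact, hence quasi-Polish.

\begin{example}\label{x:S0}
Let $M=\{*\}$. Then $X=Y\setminus\Baire$ is de Brecht's space $S_0$, which is not quasi-Polish. We show that $F\cap X$ is an approximation space for every closed $F\subseteq Y$.

Let $T$ be the set of $s$ such that $(s,*)\notin F$ and $F\cap Y_s\ne\emptyset$. By (a) it is closed under prefixes, and by (c) it is finitely branching. So its set of infinite branches, $[T]=\bigcap_n\bigcup\{Y_s\mid s\in T,\ |s|=n\}$, is closed in $Y$. If $z\in(F\cap\Baire)\setminus[T]$, then some $(z\seg n,*)$ belongs to $F$, and this point is above $z$. Thus $F\setminus[T]$ is a $\bP^0_2$ envelope of $F\cap X$, and Lemma~\ref{l:env}(2) applies.
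\end{example}

This proves item 2 of Theorem~\ref{t:three}. By Theorem~\ref{t:HK} it also shows that $\HK_2$ can fail in a space whose closed subspaces are all approximation spaces.

\begin{example}\label{x:Luzin}
Let $M$ be the Cantor space. By (a), the set $\cl{y}\setminus\{y\}$ is always empty or of the form $Y_{sn}$. So it is closed, and $Y$ is $T_D$.

Assume the continuum hypothesis, and let $N\subseteq\Baire$ be a Luzin set, that is, an uncountable set whose nowhere dense subsets are all countable. Put $X=Y\setminus N$. The set $N$ is not Borel, and the inclusion of $\Baire$ in $Y$ is c-continuous by (b). So $X$ is a $T_D$ space which is not quasi-Polish.

Let $F\subseteq Y$ be closed. Then $F\cap\Baire$ is closed in the Baire space, so its boundary contains only countably many points of $N$. Removing these points from $F$ leaves a $\bP^0_2$ set $G\supseteq F\cap X$, because they are closed points. If $z\in G\cap N$, then $Y_{z\seg n}\cap\Baire\subseteq F$ for some $n$. By (c) and the density of $(q_m)$, the set $F$ contains $(z\seg n,q_{z(n)})$, which is a point of $X$ above $z$. So $G$ is an envelope of $F\cap X$, and $F\cap X$ is an approximation space.
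\end{example}

This proves the negative half of item 3.

\subsection{Covering by Borel Antichains}

The positive half of item 3 starts with a structure result in ZFC. In this subsection $X\subseteq\PN$ is a completely Choquet $T_D$ space, and antichains are taken with respect to inclusion.

\begin{lemma}\label{l:anti}
If $L\subseteq\PN$ is a c-compact antichain, then $X\cap L$ is c-$G_\delta$.
\end{lemma}

\begin{proof}
If $p\notin\down L$, then by compactness some finite subset of $p$ is contained in no member of $L$. So $\down L$ is Scott closed, and $X\cap\down L$ has a c-$G_\delta$ envelope $G$. If $p\in G\cap L$, then $p\subseteq x\subseteq q$ for some $x\in X$ and $q\in L$, which forces $p=x$. Hence $X\cap L=G\cap L$.
\end{proof}

We need a variant of Mycielski's theorem (Kechris 1995, 19.1).

\begin{lemma}\label{l:myc}
Let $P$ be a non empty Polish space. For $k\in\N$, let $R_k\subseteq P^2$ be symmetric, open and dense, and let $Z_k\subseteq P$ be non meager in every non empty open set. There is a non empty compact $C\subseteq P$ such that each $Z_k\cap C$ is dense in $C$, and $(u,v)\in\bigcap_kR_k$ for all distinct $u,v\in C$.
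\end{lemma}

\begin{proof}
Fix a complete metric and let $R=\bigcap_kR_k$. By the Kuratowski-Ulam theorem, the set $H$ of points whose $R$-section is comeager is comeager. We build finite sets $F_0\subseteq F_1\subseteq\cdots\subseteq H$, in which distinct points are $R$-related, and radii $r_n>0$ with $r_{n+1}\le r_n/2$. Let $F_0$ be a singleton.

Given $F_n$, choose $r_n$ so small that $\overline B(u,r_n)\times\overline B(v,r_n)\subseteq R_k$ for all $k\le n$ and all distinct $u,v\in F_n$. Then, for each $u\in F_n$ and $k\le n$ in turn, add a point of $Z_k\cap H\cap B(u,r_n/2)$ which is $R$-related to all the points chosen so far. This last condition is comeager, so such a point exists. The result is $F_{n+1}$.

Let $C$ be the closure of $\bigcup_nF_n$. Each $Z_k\cap C$ is dense in $C$. Every point of $C$ is within $r_n$ of $F_n$, so $C$ is compact. For large $n$, two distinct points of $C$ are within $r_n$ of two distinct points of $F_n$. Hence they are $R_k$-related for every $k$.
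\end{proof}

\begin{proposition}\label{p:cover}
$X$ is covered by countably many Borel antichains.
\end{proposition}

\begin{proof}
Throughout this proof $\PN$ carries the Cantor topology. Let $P$ be the space of sequences $u=(u_k)_{k\in\N}$ in $\PN$ such that $u_k\subsetneq u_0$ and $u_k\in[u_0\seg k]$ for all $k\ge1$. It is a $G_\delta$ subset of $\PN^\omega$, hence Polish. Write $f_k(u)=u_k$, and write $\min Z$ for the set of minimal elements of $Z$. For $G\subseteq\PN$, no member of $P$ has all its terms in $G$ if and only if
\begin{equation}\label{e:min}
G=\bigcup_{s\in2^{<\omega}}\min(G\cap[s]).
\end{equation}
The set $X$ satisfies \eqref{e:min} because it is $T_D$. Put $A_s=\min(X\cap[s])$.

Call a subset of $P$ \emph{small} if there is an $F_\sigma$ set $E$, disjoint from $X$, such that each member of the subset has a term in $E$. The small sets form a $\sigma$-ideal.

\emph{Claim.} $P$ is small.

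The Claim gives a $G_\delta$ set $G\supseteq X$ satisfying \eqref{e:min}. The sets $\min(G\cap[s])$ are coanalytic antichains. By Novikov's separation theorem (Kechris 1995, 28.5), they have Borel subsets which still cover $G$. This proves the Proposition.

\emph{Proof of Claim.} Suppose not. Remove all small open sets from $P$. What remains is a non empty closed set $P^*$ with no small non empty relatively open subset. We work in $P^*$, and put $Z_k=P^*\cap f_k^{-1}(X)$. We shall find a point of $\bigcap_kZ_k$, which is impossible since $X$ satisfies \eqref{e:min}.

First, $Z_k$ is non meager in every non empty open set $O$. Otherwise some dense $G_\delta$ subset $H$ of $O$ is disjoint from $Z_k$. The set $f_k(H)$ is analytic and disjoint from $X$. By Corollary~\ref{c:TD} it is covered by countably many closed sets disjoint from $X$. By Baire's theorem, $f_k$ maps some non empty open set into one of them. This open set is small, a contradiction.

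Since $X=\bigcup_sA_s$, it follows that every non empty open set contains a non empty open set in which some $f_k^{-1}(A_s)$ is dense. Let $\mathcal O_k$ be a maximal disjoint family of open sets of this last kind. It is countable, and its union $W_k$ is dense. Let $R_k$ be the interior of the set of pairs $(u,v)$ with the following property: if $u$ and $v$ lie in the same member of $\mathcal O_k$, then $f_k(u)$ and $f_k(v)$ are equal or incomparable.

We check that $R_k$ is dense. Let $U$ and $V$ be non empty open sets, each contained in a member of $\mathcal O_k$. If the two members differ, then $U\times V\subseteq R_k$. Otherwise some $f_k^{-1}(A_s)$ is dense in both $U$ and $V$. Suppose it has points $u\in U$ and $v\in V$ with $f_k(u)\ne f_k(v)$. These values are incomparable, which is an open condition, so $(u,v)\in R_k$. If there are no such points, then $f_k$ is constant on $U\cup V$ by continuity, and again $U\times V\subseteq R_k$.

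Apply Lemma~\ref{l:myc} to the relations $R_k$ and the sets $Z_k\cap W_k$, and let $C$ be the resulting compact set. The set $C\cap W_k$ is a countable union of compact sets $C'$, each contained in one member of $\mathcal O_k$. Each $f_k(C')$ is a compact antichain, so $C'\setminus Z_k$ is $F_\sigma$ by Lemma~\ref{l:anti}. Therefore $C\cap Z_k\cap W_k$ is a dense $G_\delta$ subset of $C$. By Baire's theorem, $\bigcap_kZ_k\ne\emptyset$.
\end{proof}

\subsection{The $T_D$ Case in the Hechler Model}

Consider the following principle.
\begin{quote}
(K) If $N\subseteq\Baire$ and $N\cap K$ is $F_\sigma$ for every compact $K$, then $N$ is $F_\sigma$.
\end{quote}

\begin{proposition}\label{p:K}
Under (K), every second countable completely Choquet $T_D$ space is quasi-Polish.
\end{proposition}

\begin{proof}
Let $X\subseteq\PN$ be such a space, and let $D$ be a non empty antichain of the cover given by Proposition~\ref{p:cover}. Take a c-continuous surjection $g:\Baire\to D$. For compact $K$, the set $g(K)$ is a c-compact antichain, so $K\cap g^{-1}(D\setminus X)$ is $F_\sigma$ by Lemma~\ref{l:anti}. By (K), $g^{-1}(D\setminus X)$ is $F_\sigma$, and so $D\setminus X$ is analytic. Since the cover is countable and Borel, $\PN\setminus X$ is analytic. By Corollary~\ref{c:TD} it is $\bS^0_2$.
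\end{proof}

It remains to see that (K) is consistent. Principles of this kind were studied by Kunen and Miller (1983) and by Becker (1986). Step 1 below is a case of the consistency theorem of Kunen and Miller for the class $\bS^1_2$. We give the argument so as to have it in the model that we need.

Let $\D_\gamma$ be the finite support iteration of Hechler forcing of length $\gamma$. The \emph{Hechler model} is a $\D_{\omega_2}$-extension of a model of the continuum hypothesis. Let $W_\alpha$, $\alpha<\omega_2$, be the intermediate models. We use the following standard facts. For (H1) see Blass (2010, \S11.6). Facts (H2) and (H3) are basic properties of iterations of Suslin ccc forcing (Judah and Shelah 1988).
\begin{enumerate}
\item[(H1)] Each $W_\alpha$ satisfies the continuum hypothesis. In the final model, every subset of $\Baire$ of size $\aleph_1$ is contained in a $\sigma$-compact set, and no non empty Polish space is the union of $\aleph_1$ nowhere dense sets.
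\item[(H2)] Fix $\alpha$. Every real of the final model is the value of a Borel function coded in $W_\alpha$ at a sequence $e\in(\Baire)^\gamma$ which is $\D_\gamma$-generic over $W_\alpha$, for some $\gamma<\omega_1$. Each condition of $\D_\gamma$ is equivalent to the membership of the generic sequence in some Borel set.
\item[(H3)] Such an $e$ is also generic over every countable transitive model $M\in W_\alpha$ of a large enough finite fragment of ZFC with $\gamma\in M$, for $\D_\gamma$ as computed in $M$.
\end{enumerate}

\begin{lemma}\label{l:Hechler}
(K) holds in the Hechler model.
\end{lemma}

\begin{proof}
Let $N\subseteq\Baire$ have $F_\sigma$ traces on all compact sets.

\emph{Step 1: $N$ is $\bS^1_2$.} Suppose not. By the countable chain condition and the continuum hypothesis in the intermediate models, a closure argument gives $\alpha<\omega_2$ of cofinality $\omega_1$ such that, for $W=W_\alpha$:
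\begin{itemize}
\item $N\cap W\in W$;
\item every $\bS^1_2$ set coded in $W$ differs from $N$ at a point of $W$.
\end{itemize}
By Shoenfield absoluteness, $N\cap W$ is not $\bS^1_2$ in $W$.

By (H1), $\Baire\cap W$ is contained in a $\sigma$-compact set, so there is an $F_\sigma$ set $E$ with $E\cap W=N\cap W$. Apply (H2) to a code of $E$. We get a generic sequence $e$ and a Borel set $B\subseteq\Baire\times(\Baire)^\gamma$, coded in $W$, such that $E=\{x\mid(x,e)\in B\}$. Let $\dot e$ name the generic sequence. Some condition in the generic filter forces that the section of $B$ at $\dot e$ has trace $N\cap W$ on $W$. By (H2) this condition is equivalent to ``$\dot e\in Q$'', for a Borel set $Q\ni e$ coded in $W$.

We claim that a point $x\in W$ is in $N$ if and only if $W$ contains a countable transitive model $M$ of a suitable fixed finite fragment of ZFC such that:
\begin{itemize}
\item $M$ contains $x$, an enumeration of $\gamma$, and the codes of $B$ and $Q$;
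\item $M$ satisfies ``$\D_\gamma$ forces that $\dot e\in Q$ implies $(x,\dot e)\in B$''.
\end{itemize}
If $x\in N$, the displayed sentence is true in $W$, and $M$ is obtained by reflection and transitive collapse. Conversely, if $M$ exists, then $e$ is generic over $M$ by (H3). Since $e\in Q$ and membership in Borel sets is absolute, $(x,e)\in B$. So $x\in E\cap W\subseteq N$.

The existence of $M$ is a $\bS^1_2$ condition on $x$ in $W$. This is a contradiction.

\emph{Step 2: $N$ is $F_\sigma$.} Being $\bS^1_2$, the set $N$ is a union of $\aleph_1$ Borel sets (Kechris 1995, 38.8). There is no Cantor set $C$ such that $C\setminus N$ is countable and dense in $C$, because $C\cap N$ would not be $F_\sigma$. By Theorem~\ref{t:KLW}, each of these Borel sets is therefore contained in an $F_\sigma$ subset of $N$. So $N=\bigcup_{\xi<\omega_1}C_\xi$ with each $C_\xi$ closed.

Suppose no countable subfamily covers $N$, and choose $x_\xi\in N\setminus\bigcup_{\eta<\xi}C_\eta$. By (H1), some compact set contains $x_\xi$ for uncountably many $\xi$. Its trace on $N$ is $\sigma$-compact, so some compact $K\subseteq N$ has the same property. Shrinking $K$, we may assume that every non empty relatively open subset of $K$ contains $x_\xi$ for uncountably many $\xi$. Then each $C_\eta\cap K$ is nowhere dense in $K$. These $\aleph_1$ sets cover $K$, contrary to (H1).
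\end{proof}

Proposition~\ref{p:K} and Lemma~\ref{l:Hechler} complete the proof of Theorem~\ref{t:three}.

For general $T_0$ spaces, one may ask whether $S_0$ is the only obstruction. Example~\ref{x:Luzin} shows that this is not provable in ZFC. We do not know whether it is refutable.

\begin{problem}
Is it consistent that every second countable completely Choquet $T_0$ space is quasi-Polish or has a $\bP^0_2$ subspace homeomorphic to $S_0$?
\end{problem}

\end{document}
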